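\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}

\title{Proof of the Chen--Guo conjecture on the stochastic gradient algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stochastic gradient algorithm of system identification is consistent exactly when a certain product of positive contractions tends to zero. Chen and Guo conjectured in 1986 that this happens whenever the condition number of the information matrix is at most logarithmic in its trace. The statement was known for powers of the logarithm smaller than one. We prove the conjecture, together with the optimal growth condition on the least eigenvalue and the optimal rate of decay. We also give a necessary and sufficient condition for convergence in terms of the information matrices, valid in every Hilbert space. In dimension two it reduces to the divergence of a single series.
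\end{abstract}

\maketitle

\noindent
{\bf Mathematics Subject Classification (2020) 93E12, 47A63, 62L20}.\\
Keywords: products of positive contractions, operator monotone functions, stochastic gradient algorithm, non-persistent excitation

\tableofcontents

\section{Introduction}

Let $\varphi_1,\varphi_2,\dots$ be vectors in $\R^d$, called regressors, and put
\begin{equation}\label{eq data}
S_n=\sum_{k=1}^n\varphi_k\varphi_k^{\tp},\qquad r_n=1+\sum_{k=1}^n\|\varphi_k\|^2,\qquad T_n=I-\frac{\varphi_n\varphi_n^{\tp}}{r_n}.
\end{equation}
We assume throughout that $r_n\to\infty$, and we write $\mu_n$ for the least eigenvalue of the information matrix $S_n$. Each $T_n$ is a positive contraction. The following problem about their product goes back to \cite{CG86}.

\begin{conjecture}[Chen and Guo, 1986]\label{conj CG}
Suppose that $r_{n+1}=O(r_n)$ and that $\|S_n\|/\mu_n=O(\log r_n)$. Then $\Phi_n:=T_nT_{n-1}\cdots T_1$ tends to $0$.
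\end{conjecture}

The product comes from system identification. An unknown vector $\theta$ is observed through noisy measurements $Y_n$ of $\ip{\theta}{\varphi_n}$, and it is estimated by the stochastic gradient algorithm
\begin{equation}\label{eq SG}
\theta_n=\theta_{n-1}+\frac{\varphi_n}{r_n}\bigl(Y_n-\ip{\theta_{n-1}}{\varphi_n}\bigr).
\end{equation}
This recursion is the basis of the adaptive controller of Goodwin, Ramadge and Caines \cite{GRC}. Chen and Guo showed that, under standard assumptions on the noise, $\theta_n\to\theta$ for every initial value if and only if $\Phi_n\to0$ (see \cite[Chapter 4]{CG91} and Proposition \ref{prop noise} below). The conjecture therefore asks how badly conditioned the data may become before the algorithm fails. For least squares, the corresponding question was answered by Lai and Wei \cite{LW}.

A few cases can be read off from the definition.

\begin{example}\label{ex easy}
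\begin{itemize}
\item[(1)] Since $\det T_n=r_{n-1}/r_n$, we have $\det\Phi_n=1/r_n$. So the least singular value of $\Phi_n$ always tends to $0$, and $\Phi_n\to0$ if $d=1$.
\item[(2)] Suppose that every $\varphi_n$ is parallel to one of the basis vectors $e_1,\dots,e_d$. Then $\Phi_n$ is diagonal, and $\Phi_ne_i\to0$ if and only if $\sum_n\ip{(S_n-S_{n-1})e_i}{e_i}/r_n=\infty$.
\end{itemize}
\end{example}

In general the factors do not commute. Consider the condition $\|S_n\|/\mu_n=O((\log r_n)^{\alpha})$. Chen and Guo proved that it is sufficient for $\alpha=1/4$ (see \cite{CG91}) and insufficient for every $\alpha>1$ \cite{CG86}. Guo \cite{Guo} reached $\alpha=1/3$. The best result known to us is that of Yao and Zhang \cite{YZ}, who covered all $\alpha<1$ and left the conjectured exponent open. For the equation $\dot x=-\varphi\varphi^{\tp}x$ there are related criteria which use the information collected in successive time windows \cite{BO,CMP}. In this paper we prove Conjecture \ref{conj CG}, and we do not need the assumption $r_{n+1}=O(r_n)$.

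The method comes from the solution of the Paszkiewicz conjecture by Ando, Miyamoto and Ozawa \cite{AMO}. They show that the product of a decreasing sequence of positive contractions converges strongly. Their idea is to apply an operator monotone function to the sequence and to evaluate the resulting quadratic forms along the orbit. This gives a Lyapunov function although nothing commutes. Our factors $T_n$ are not monotone, but the sequences $S_n$ and $r_nI-S_n$ both increase, and this is enough. We shall see that
\[
\ip{f(S_n/r_n)\Phi_nx}{\Phi_nx},\qquad f(t)=\frac{1+t}{1-t},
\]
is nonincreasing in $n$. Lyapunov functions containing a weighted Gram matrix are familiar from the theory of persistent excitation, see \cite{MM}. With this choice of $f$, nothing is lost to first order in comparison with the commuting case.

In \S\ref{sec proof} we prove that $\Phi_n\to0$ whenever
\begin{equation}\label{eq series}
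\sum_{n=1}^{\infty}\frac{\mu_n-\mu_{n-1}}{r_n}=\infty
\end{equation}
(Theorem \ref{thm main}), and we deduce the conjecture. This is the condition suggested by Example \ref{ex easy} (2). We also show that bounded regressors with $\mu_n\ge c\,r_n/\log r_n$ satisfy $\|\Phi_n\|=O((\log r_n)^{-c})$. Both the growth condition and the exponent $c$ are optimal (Propositions \ref{prop rate} and \ref{prop sharp}).

In \S\ref{sec general} we ask for a condition which is also necessary. We show that $\Phi_n\to0$ if and only if the product of the contractions
\[
I-\Bigl(\frac1{r_n}-\frac1{r_{n+1}}\Bigr)S_n
\]
tends to $0$ (Theorem \ref{thm equivalence}). As a consequence, for given $(r_n)$, convergence depends on the information matrices only up to constant factors. If $d=2$ and $r_{n+1}=O(r_n)$, then $\Phi_n\to0$ is equivalent to \eqref{eq series} (Theorem \ref{thm plane}). For $d\ge3$ it is not (Example \ref{ex three}).

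\section{Proof of the Chen--Guo conjecture}\label{sec proof}

The main estimate uses neither the dimension nor the rank of the increments of $S_n$. Let $H$ be a real Hilbert space.

\begin{definition}
An \emph{admissible pair} consists of numbers $1=r_0\le r_1\le\cdots$ tending to infinity and self-adjoint operators $S_n$ on $H$ such that $S_0=0$ and
\[
0\le S_n-S_{n-1}\le (r_n-r_{n-1})I\qquad(n\ge1).
\]
For such a pair we put
\[
A_n=\frac{S_n-S_{n-1}}{r_n},\qquad B_n=\frac{S_n}{r_n},\qquad \gamma_n=1-\frac{r_{n-1}}{r_n},\qquad \omega_n=\frac1{r_n}-\frac1{r_{n+1}},
\]
and $T_n=I-A_n$, $\Phi_n=T_n\cdots T_1$, $\Phi_0=I$, $\mu_n=\min\sigma(S_n)$, $\lambda_n=\mu_n/r_n$.
\end{definition}

The data \eqref{eq data} form an admissible pair. For every admissible pair we have $0\le\gamma_n<1$, $\gamma_{n+1}=r_n\omega_n$, and
\begin{equation}\label{eq basic}
0\le A_n\le\gamma_nI,\qquad B_n=(1-\gamma_n)B_{n-1}+A_n,\qquad 0\le B_n\le(1-r_n^{-1})I.
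\end{equation}
In particular $f(B_n)$ is defined, where $f(t)=(1+t)/(1-t)$ is the operator monotone function on $[0,1)$ from the introduction.

\begin{lemma}\label{lem key}
For every $n\ge1$,
\[
T_nf(B_n)T_n\le(1-\gamma_n)f(B_{n-1})+\gamma_nI.
\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_n$ and $D=\gamma I-A_n\ge0$. By \eqref{eq basic},
\[
I-B_n=(1-\gamma)(I-B_{n-1})+D,\qquad T_n=(1-\gamma)I+D.
\]
For a positive invertible operator $K$ one has
\[
\ip{K^{-1}x}{x}=\max_{\xi\in H}\bigl(2\ip{x}{\xi}-\ip{K\xi}{\xi}\bigr).
\]
Now for all $x,\xi\in H$,
\begin{align*}
&2\ip{T_nx}{\xi}-\ip{(I-B_n)\xi}{\xi}\\
&\qquad=(1-\gamma)\bigl(2\ip{x}{\xi}-\ip{(I-B_{n-1})\xi}{\xi}\bigr)+\bigl(2\ip{Dx}{\xi}-\ip{D\xi}{\xi}\bigr)\\
&\qquad\le(1-\gamma)\ip{(I-B_{n-1})^{-1}x}{x}+\ip{Dx}{x}.
\end{align*}
Taking the maximum over $\xi$ gives
\[
T_n(I-B_n)^{-1}T_n\le(1-\gamma)(I-B_{n-1})^{-1}+D.
\]
(This is a case of the joint convexity of $(X,K)\mapsto X^*K^{-1}X$, see \cite{LR}.) Since $f(t)=2(1-t)^{-1}-1$ and $2D-T_n^2=(2\gamma-1)I-A_n^2$, we obtain
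\begin{align*}
T_nf(B_n)T_n&\le(1-\gamma)\bigl(f(B_{n-1})+I\bigr)+2D-T_n^2\\
&=(1-\gamma)f(B_{n-1})+\gamma I-A_n^2.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm main}
For every admissible pair, every $n\ge 1$ and every $x\in H$,
\begin{gather}
\|\Phi_n\|^2\le\prod_{k=0}^{n-1}\Bigl(1-\frac{2\lambda_k}{1+\lambda_k}\,\gamma_{k+1}\Bigr),\label{eq product}\\
\sum_{k=0}^{\infty}\gamma_{k+1}\ip{B_k\Phi_kx}{\Phi_kx}\le\tfrac12\|x\|^2.\label{eq sum}
\end{gather}
Moreover, \eqref{eq series} is equivalent to $\sum_k\gamma_{k+1}\lambda_k=\infty$, and it implies $\|\Phi_n\|\to0$.
\end{theorem}

\begin{proof}
Put $x_k=\Phi_kx$ and $W_k=\ip{f(B_k)x_k}{x_k}$. Then $W_0=\|x\|^2$ and $W_k\ge\|x_k\|^2$. Lemma \ref{lem key} gives
\[
W_{k+1}\le W_k-\gamma_{k+1}\ip{(f(B_k)-I)x_k}{x_k}.
\]
On $[\lambda_k,1)$ we have
\[
f(t)-1=\frac{2t}{1+t}f(t)\ge\frac{2\lambda_k}{1+\lambda_k}f(t),\qquad f(t)-1\ge2t.
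\]
The first inequality yields \eqref{eq product}, and the second yields \eqref{eq sum}. Summation by parts shows that
\[
\sum_{k=0}^{n-1}\gamma_{k+1}\lambda_k=\sum_{k=0}^{n-1}\omega_k\mu_k=\sum_{k=1}^{n}\frac{\mu_k-\mu_{k-1}}{r_k}-\lambda_n .
\]
As $0\le\lambda_n\le1$, the two series diverge together. Finally, the right side of \eqref{eq product} is at most $\exp(-\sum_{k<n}\gamma_{k+1}\lambda_k)$.
\end{proof}

From now on we write $\ell_n=\log r_n$ and $\Delta_n=\ell_{n+1}-\ell_n$, so that $\gamma_{n+1}=1-e^{-\Delta_n}$.

\begin{proof}[Proof of the Chen--Guo conjecture]
We only assume that $\|S_n\|/\mu_n=O(\ell_n)$. By Example \ref{ex easy} (1) we may suppose that $d\ge2$. Since $\|S_n\|\ge(r_n-1)/d$, there is $c>0$ such that $\lambda_n\ge c/\ell_n$ for all large $n$.

Testing $S_{n+1}$ on a unit vector orthogonal to $\varphi_{n+1}$ gives $\mu_{n+1}\le r_n$. Hence $\Delta_n\le\log(\ell_{n+1}/c)$ for large $n$. This implies first that $\ell_{n+1}\le2\ell_n$, and then that $1+\Delta_n\le2\log\ell_n$, for all large $n$. Using $1-e^{-s}\ge s/(1+s)$, we get
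\[
\gamma_{n+1}\lambda_n\ge\frac{c\,\Delta_n}{2\ell_n\log\ell_n}\ge\frac c2\int_{\ell_n}^{\ell_{n+1}}\frac{ds}{s\log s}.
\]
Thus $\sum_n\gamma_{n+1}\lambda_n=\infty$, and Theorem \ref{thm main} applies.
\end{proof}

The estimate \eqref{eq product} also gives the rate of decay at the critical exponent.

\begin{proposition}\label{prop rate}
Suppose that the regressors are bounded and that, for some $c>0$, we have $\mu_n\ge c\,r_n/\log r_n$ for all large $n$. Then $\|\Phi_n\|=O((\log r_n)^{-c})$.
\end{proposition}

\begin{proof}
Let $\|\varphi_n\|^2\le L$ for all $n$. Then $\Delta_k\le Le^{-\ell_k}\le L$, and so
\[
\sum_k\Delta_k^2\le L\sum_k\Delta_ke^{-\ell_k}\le Le^{L}\int_0^\infty e^{-s}\,ds<\infty.
\]
For $k\ge k_0$, say, we have $\lambda_k/(1+\lambda_k)\ge c/(\ell_k+c)$. Also $\gamma_{k+1}\ge\Delta_k-\Delta_k^2/2$. By \eqref{eq product},
\[
-\log\|\Phi_n\|\ge\sum_{k=k_0}^{n-1}\frac{c\,\gamma_{k+1}}{\ell_k+c}\ge c\int_{\ell_{k_0}}^{\ell_n}\frac{ds}{s+c}-\frac12\sum_k\Delta_k^2\ge c\log\ell_n-O(1).\qedhere
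\]
\end{proof}

Diagonal examples show that these results cannot be improved. The counterexample for $\alpha>1$ in \cite{CG86} is an earlier result of this kind.

\begin{proposition}\label{prop sharp}
Let $d\ge2$, and let $h\colon\N\to(0,1]$ be nonincreasing with limit $0$. There are unit regressors in $\R^d$ such that, for all large $n$,
\[
\mu_n=\Bigl\lfloor\sum_{k=1}^nh(k)\Bigr\rfloor\qquad\text{and}\qquad\|\Phi_n\|\ge\exp\Bigl(-\sum_{k=1}^n\frac{h(k)}k\Bigr).
\]
\end{proposition}

\begin{proof}
Put $m_n=\lfloor\sum_{k\le n}h(k)\rfloor$. Let $\varphi_n=e_1$ when $m_n=m_{n-1}+1$, and let $\varphi_n$ run cyclically through $e_2,\dots,e_d$ at the remaining times. Then $r_n=n+1$ and $S_n$ is diagonal. Its first entry is $m_n=o(n)$ and the others are asymptotic to $n/(d-1)$. So $\mu_n=m_n$ for large $n$. Since $1-\frac1{k+1}\ge e^{-1/k}$,
\[
\|\Phi_ne_1\|=\prod_{k=1}^n\Bigl(1-\frac{m_k-m_{k-1}}{k+1}\Bigr)\ge\exp\Bigl(-\sum_{k=1}^n\frac{m_k-m_{k-1}}k\Bigr).
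\]
By summation by parts and the inequality $m_k\le\sum_{i\le k}h(i)$, the last sum is at most $\sum_{k\le n}h(k)/k$.
\end{proof}

Taking $h(k)=c/\log k$ for large $k$ shows that the exponent in Proposition \ref{prop rate} is optimal. Moreover, for $h$ as above and unit regressors, the condition ``$\mu_n\ge nh(n)-1$ for large $n$'' forces $\Phi_n\to0$ if and only if $\sum_nh(n)/n=\infty$. For instance, a condition number of order $\log n\log\log n$ is sufficient, and one of order $\log n\,(\log\log n)^2$ is not.

It remains to return from the product to the algorithm. We call a sequence $(C_n)_{n\ge1}$ of positive operators with $\|C_n\|<1$ \emph{stable} if $(I-C_n)\cdots(I-C_1)\to0$ strongly. The next lemma is a standard perturbation argument, and it will be used again in \S\ref{sec general}.

\begin{lemma}\label{lem perturb}
Let $C_n\ge0$ and $\|C_n\|<1$ for all $n$. Suppose that
\[
z_n=(I-C_n)z_{n-1}+C_n^{1/2}u_n\quad(n>N),\qquad\sum_{n>N}\|u_n\|^2<\infty.
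\]
Then
\begin{equation}\label{eq dissipation}
\|z_n\|^2\le\|z_{n-1}\|^2-\ip{C_nz_{n-1}}{z_{n-1}}+\|u_n\|^2\qquad(n>N).
\end{equation}
If $(C_n)$ is stable, then $z_n\to0$.
\end{lemma}

\begin{proof}
Put $v=C_n^{1/2}z_{n-1}$. Then $z_n=z_{n-1}-C_n^{1/2}(v-u_n)$, so
\[
\|z_n\|^2\le\|z_{n-1}\|^2-2\ip{v}{v-u_n}+\|v-u_n\|^2=\|z_{n-1}\|^2-\|v\|^2+\|u_n\|^2.
\]
Suppose now that $(C_n)$ is stable, and fix $m\ge N$. The factors $I-C_k$ are invertible, so $z_n'=(I-C_n)\cdots(I-C_{m+1})z_m$ tends to $0$. The sequence $z_n-z_n'$ vanishes at $n=m$ and satisfies the same recursion as $z_n$. Applying \eqref{eq dissipation} to it, we get $\limsup_n\|z_n\|^2\le\sum_{k>m}\|u_k\|^2$. Let $m\to\infty$.
\end{proof}

The following statement is essentially due to Chen and Guo. We give a proof so that the consistency result does not depend on outside estimates.

\begin{proposition}\label{prop noise}
Let $(w_n,\mathcal F_n)$ be a real martingale difference sequence, and let $\varphi_n\in\R^d$ be $\mathcal F_{n-1}$-measurable. Suppose that $Y_n=\ip{\theta}{\varphi_n}+w_n$ and that, for some $\ve\in[0,1)$, almost surely
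\[
r_n\to\infty,\qquad\sup_nr_n^{-\ve}\,\mathbb E[w_n^2\mid\mathcal F_{n-1}]<\infty.
\]
Then, almost surely, the estimates \eqref{eq SG} computed from these data converge to $\theta$ for every $\theta_0$ if and only if $\Phi_n\to0$. In particular, the algorithm is strongly consistent on the event \eqref{eq series}, and on the event $\|S_n\|/\mu_n=O(\log r_n)$.
\end{proposition}

\begin{proof}
The estimates with initial values $\theta_0$ and $\theta_0'$ differ by $\Phi_n(\theta_0-\theta_0')$. This proves necessity.

For sufficiency, put $\delta=(1-\ve)/4$, and note that
\[
\sum_n\frac{\|\varphi_n\|^2}{r_n^{1+2\delta}}\le\int_1^\infty\frac{ds}{s^{1+2\delta}}<\infty.
\]
Hence the terms of the series $\sum_n\varphi_nw_n/r_n^{1-\delta}$ have almost surely summable conditional variances, and the series converges almost surely by the martingale convergence theorem. By summation by parts, the tails $\rho_n=\sum_{k>n}\varphi_kw_k/r_k$ exist and satisfy $\|\rho_{n-1}\|=O(r_n^{-\delta})$. The vectors $z_n=\theta_n-\theta+\rho_n$ obey
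\[
z_n=(I-A_n)z_{n-1}+A_n\rho_{n-1},
\]
and $\sum_n\|A_n^{1/2}\rho_{n-1}\|^2\le\sum_n\|\varphi_n\|^2\|\rho_{n-1}\|^2/r_n<\infty$. If $\Phi_n\to0$, then Lemma \ref{lem perturb} gives $z_n\to0$, and so $\theta_n\to\theta$.
\end{proof}

\section{Generalization of the Chen--Guo conjecture}\label{sec general}

We now drop all assumptions on the eigenvalues and ask when $\Phi_n\to0$ strongly. For an admissible pair on $H$, put
\[
M_{n+1}=\omega_nS_n=\gamma_{n+1}B_n\quad(n\ge0),\qquad\Psi_n=(I-M_n)\cdots(I-M_1),\qquad\Psi_0=I.
\]
In the setting of \eqref{eq data}, $\Psi_n$ propagates the error of gradient descent on the whole least squares cost, with step sizes $\omega_n$. Its factors are built from an increasing sequence of operators, as in \cite{AMO}. We compare $\Phi_n$ with $\Psi_n$ by enlarging the set of orbits.

\begin{definition}
Let $(C_n)$ be a sequence of positive operators. A sequence of vectors $(z_n)_{n\ge N}$, starting at an arbitrary index $N$, has \emph{finite energy} for $(C_n)$ if
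\[
\sum_{n>N}\ip{C_nz_{n-1}}{z_{n-1}}<\infty
\]
and there is a summable sequence of numbers $s_n\ge0$ such that
\[
\ip{z_n-z_{n-1}}{\xi}^2\le s_n\ip{C_n\xi}{\xi}\qquad(n>N,\ \xi\in H).
\]
\end{definition}

\begin{proposition}\label{prop energy}
Let $C_n\ge0$ and $\|C_n\|<1$ for all $n$. Then $(C_n)$ is stable if and only if every sequence of finite energy for $(C_n)$ tends to $0$.
\end{proposition}

\begin{proof}
An orbit $z_n=(I-C_n)z_{n-1}$ has finite energy, with $s_n=\ip{C_nz_{n-1}}{z_{n-1}}$, by \eqref{eq dissipation} and the Cauchy--Schwarz inequality. This gives one implication.

Conversely, let $(C_n)$ be stable and let $(z_n)$ have finite energy. The functional $C_n^{1/2}\xi\mapsto\ip{z_n-z_{n-1}}{\xi}$ is well defined and has norm at most $s_n^{1/2}$. So $z_n-z_{n-1}=C_n^{1/2}v_n$ for some $v_n$ with $\|v_n\|^2\le s_n$. Lemma \ref{lem perturb} applies with $u_n=v_n+C_n^{1/2}z_{n-1}$.
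\end{proof}

\begin{theorem}\label{thm equivalence}
For every admissible pair, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $\Phi_n\to0$ strongly.
\item[(2)] $\Psi_n\to0$ strongly.
\item[(3)] Every sequence of finite energy for $(M_n)$ tends to $0$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Proposition \ref{prop energy}.

(3)$\implies$(1). Let $x_n=\Phi_nx_0$ and $a_n=\ip{A_nx_{n-1}}{x_{n-1}}$. By \eqref{eq dissipation}, $\sum_na_n\le\|x_0\|^2$. Put
\[
q_n=\frac1{r_n}\sum_{k=1}^nr_kA_kx_{k-1},\qquad b_n=\frac1{r_n}\sum_{k=1}^nr_ka_k,\qquad y_n=x_n+q_n.
\]
Kronecker's lemma gives $b_n\to0$. Since $\sum_{n\ge k}\omega_n=1/r_k$, we also have
\[
\sum_n\gamma_{n+1}b_n=\sum_ka_k<\infty.
\]
Because $\sum_{k\le n}r_kA_k=S_n$, the Cauchy--Schwarz inequality yields
\[
\ip{q_n}{\xi}^2\le b_n\ip{B_n\xi}{\xi}\qquad(\xi\in H).
\]
In particular, $\|q_n\|^2\le b_n$.

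From $q_{n+1}=(1-\gamma_{n+1})q_n+A_{n+1}x_n$ we get $y_{n+1}-y_n=-\gamma_{n+1}q_n$. Therefore
\begin{align*}
\ip{y_{n+1}-y_n}{\xi}^2&\le\gamma_{n+1}b_n\ip{M_{n+1}\xi}{\xi},\\
\ip{M_{n+1}y_n}{y_n}&\le2\gamma_{n+1}\ip{B_nx_n}{x_n}+2\gamma_{n+1}b_n.
\end{align*}
The last expression is summable by \eqref{eq sum}. So $(y_n)$ has finite energy for $(M_n)$. Hence $y_n\to0$, and $x_n=y_n-q_n\to0$.

(1)$\implies$(2). Let $y_n=\Psi_ny_0$ and $g_n=\ip{B_ny_n}{y_n}^{1/2}$. By \eqref{eq dissipation}, $\sum_n\gamma_{n+1}g_n^2\le\|y_0\|^2$. This time we average over the future. Put
\[
p_n=\sum_{k\ge n}r_n\omega_ky_k,\qquad x_n=y_n-B_np_n.
\]
The weights $r_n\omega_k$ $(k\ge n)$ sum to $1$, and $p_{n-1}=\gamma_ny_{n-1}+(1-\gamma_n)p_n$. Together with \eqref{eq basic} and $y_n-y_{n-1}=-\gamma_nB_{n-1}y_{n-1}$, this gives
\begin{equation}\label{eq increments}
x_n-x_{n-1}=-A_np_n.
\end{equation}
By convexity,
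\begin{equation}\label{eq p}
\sum_{n\ge1}\ip{A_np_n}{p_n}\le\sum_{k\ge1}\omega_k\sum_{n=1}^kr_n\ip{A_ny_k}{y_k}=\sum_{k\ge1}\gamma_{k+1}g_k^2<\infty.
\end{equation}

Next we compare $x_n$, $y_n$ and $p_n$. Let
\[
h_n=\sum_{k\ge n}\Bigl(\frac{r_n}{r_k}\Bigr)^{1/2}\gamma_{k+1}g_k.
\]
For $k\ge n$ we have $S_n\le S_k$, and so $\|B_ny_k\|^2\le\ip{B_ny_k}{y_k}\le(r_k/r_n)g_k^2$. Thus $\|B_np_n\|\le h_n$. Moreover,
\[
y_n-p_n=\sum_{k\ge n}\frac{r_n}{r_{k+1}}(y_k-y_{k+1}),\qquad\|y_k-y_{k+1}\|\le\gamma_{k+1}g_k,
\]
so $\|y_n-p_n\|\le h_n$. It follows that $\|x_n-y_n\|\le h_n$ and $\|x_n-p_n\|\le2h_n$.

The inequality $\gamma_n\le2(1-(r_{n-1}/r_n)^{1/2})$ shows, by telescoping, that
\[
\sum_{k\ge n}r_k^{-1/2}\gamma_{k+1}\le2r_n^{-1/2},\qquad\sum_{n=1}^kr_n^{1/2}\gamma_n\le2r_k^{1/2}.
\]
By the first of these bounds and the Cauchy--Schwarz inequality,
\[
h_n^2\le2\sum_{k\ge n}\Bigl(\frac{r_n}{r_k}\Bigr)^{1/2}\gamma_{k+1}g_k^2.
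\]
Hence $h_n\to0$, and the second bound gives $\sum_{n\ge1}\gamma_nh_n^2\le4\sum_k\gamma_{k+1}g_k^2<\infty$.

By \eqref{eq increments}, $x_{n-1}=(x_n-p_n)+p_n+A_np_n$, so
\[
\|A_n^{1/2}x_{n-1}\|\le2\gamma_n^{1/2}h_n+2\|A_n^{1/2}p_n\|.
\]
In view of \eqref{eq increments} and \eqref{eq p}, the sequence $(x_n)$ has finite energy for $(A_n)$. Proposition \ref{prop energy} gives $x_n\to0$, and therefore $y_n\to0$.
\end{proof}

Condition (3) is unchanged if $S_n$ is replaced by comparable operators, or if finitely many terms are altered. This gives the following.

\begin{corollary}\label{cor comparable}
Let $(r_n,S_n)$ and $(r_n,S_n')$ be admissible pairs. Suppose that, for some $K\ge1$, we have $K^{-1}S_n\le S_n'\le KS_n$ for all large $n$. Then $\Phi_n\to0$ strongly if and only if $\Phi_n'\to0$ strongly.
\end{corollary}

The individual regressors of the two systems need not be related in any way. We next use Theorem \ref{thm equivalence} to prove a converse of Theorem \ref{thm main} when only one direction is weakly excited.

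\begin{theorem}\label{thm plane}
Consider the data \eqref{eq data} with $d\ge2$ and $r_{n+1}=O(r_n)$. Suppose that, for some $c>0$ and all large $n$, the second smallest eigenvalue of $S_n$ is at least $c\,r_n$. This is automatic if $d=2$. Then $\Phi_n\to0$ if and only if \eqref{eq series} holds.
\end{theorem}

\begin{proof}
If $d=2$, the second smallest eigenvalue is $\|S_n\|\ge(r_n-1)/2$. Sufficiency of \eqref{eq series} is contained in Theorem \ref{thm main}. Suppose that \eqref{eq series} fails, so that $\sum_k\omega_k\mu_k<\infty$. We construct a sequence of finite energy for $(M_n)$ which does not tend to $0$.

Take $n_0$ large, and let $n_{j+1}$ be the least $n$ with $r_n\ge2r_{n_j}$. Put
\[
J_j=\{k\mid n_j\le k<n_{j+1}\},\qquad R_j=r_{n_j},\qquad\ve_j=\lambda_{n_j},\qquad\Omega_j=\sum_{k\in J_j}\omega_k.
\]
There is a constant $K$ with $2\le R_{j+1}/R_j\le K$, and $1/2\le R_j\Omega_j\le1$. Since $\ve_j\le2\Omega_j\mu_{n_j}\le2\sum_{k\in J_j}\omega_k\mu_k$, the $\ve_j$ are summable.

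Let $v_j$ be a unit eigenvector of $S_{n_j}$ for the eigenvalue $\mu_{n_j}$, and let $P_j$ be the orthogonal projection onto $v_j^{\perp}$. Then
\begin{equation}\label{eq gap}
cR_jP_j\le S_{n_j}\le S_k\qquad(k\ge n_j).
\end{equation}
Taking $k=n_{j+1}$ gives $\|P_jv_{j+1}\|^2\le K\ve_{j+1}/c$. After discarding finitely many indices $j$, we may assume that this bound is at most $1/2$ for all $j$.

Put $\zeta_0=v_0$. Inductively, let $\zeta_{j+1}$ be the multiple of $v_{j+1}$ for which $\delta_j:=\zeta_{j+1}-\zeta_j$ is orthogonal to $v_j$. Then
\[
\delta_j=P_j\zeta_{j+1},\qquad\|\zeta_j\|^2=\bigl(1-\|P_jv_{j+1}\|^2\bigr)\|\zeta_{j+1}\|^2.
\]
Hence $1\le\|\zeta_j\|\le L$ for some constant $L$, and $\sum_j\|\delta_j\|^2<\infty$.

Define $(z_k)_{k\ge n_0}$ by $z_{n_0}=\zeta_0$ and
\[
z_{k+1}=z_k+\frac{\omega_k}{\Omega_j}\delta_j\qquad(k\in J_j).
\]
Then $z_{n_j}=\zeta_j$, so $z_k$ does not tend to $0$. For $k\in J_j$, \eqref{eq gap} gives
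\[
\ip{z_{k+1}-z_k}{\xi}^2\le\frac{\omega_k^2}{\Omega_j^2}\|\delta_j\|^2\|P_j\xi\|^2\le\frac{\omega_k\|\delta_j\|^2}{cR_j\Omega_j^2}\,\ip{M_{k+1}\xi}{\xi}.
\]
The coefficients on the right have sum at most $2\|\delta_j\|^2/c$ over $k\in J_j$. Also, for $k\in J_j$ we have $\|z_k-\zeta_{j+1}\|\le\|\delta_j\|$ and $S_k\le S_{n_{j+1}}\le R_{j+1}I$. Therefore
\[
\sum_{k\in J_j}\ip{M_{k+1}z_k}{z_k}\le2\Omega_jR_{j+1}\bigl(L^2\ve_{j+1}+\|\delta_j\|^2\bigr)\le2K\bigl(L^2\ve_{j+1}+\|\delta_j\|^2\bigr).
\]
So $(z_k)$ has finite energy. By Theorem \ref{thm equivalence}, $\Phi_n$ does not tend to $0$.
\end{proof}

The assumption on the second eigenvalue cannot be dropped.

\begin{example}\label{ex three}
Let $d=3$, and choose integers $1=N_0<N_1<\cdots$ with $\sum_jN_j/N_{j+1}<\infty$. For $N_j\le n<N_{j+1}$ put $\varphi_n=e_i$, where $i\equiv j \pmod 3$. Then $r_n=n+1$. The $j$-th block of factors multiplies $e_i$ by $N_j/N_{j+1}$ and fixes the other two basis vectors. Hence $\Phi_n\to0$. On the other hand, one of the three axes is unused in the blocks $j-1$ and $j$, so $\mu_n\le N_{j-1}$ throughout the $j$-th block. Thus $\sum_n\omega_n\mu_n<\infty$, and \eqref{eq series} fails.
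\end{example}

\begin{remark}
Theorem \ref{thm equivalence} also has a consequence for the products studied in \cite{AMO}. It is proved there that if $Q_1\ge Q_2\ge\cdots$ are positive contractions with strong limit $Q$, then $Q_n\cdots Q_1$ converges strongly to the projection onto $\ker(I-Q)$.

Now let $0<\gamma<1$ and $0\le A_n\le\gamma I$. Assume only that the running averages
\[
B_n=\sum_{k=1}^n(1-\gamma)^{n-k}A_k
\]
increase. This holds if the $A_n$ increase, but it does not require them to. Then $(I-A_n)\cdots(I-A_1)$ converges strongly to the projection onto $H_0=\bigcap_n\ker A_n$. Indeed, $H_0$ reduces every $A_n$, so we may assume that $H_0=\{0\}$. The pair $r_n=(1-\gamma)^{-n}$, $S_n=r_nB_n$ is admissible. The factors $I-\gamma B_{n-1}$ of $\Psi_n$ decrease, and their limit has no nonzero fixed vector. So $\Psi_n\to0$ strongly by \cite{AMO}, and Theorem \ref{thm equivalence} gives $\Phi_n\to0$ strongly.
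\end{remark}

\begin{thebibliography}{99}

\bibitem{AMO} H.~Ando, Y.~Miyamoto and N.~Ozawa, \emph{Proof of the Paszkiewicz conjecture about a product of positive contractions}, arXiv preprint, 2024.

\bibitem{BO} N.~Barabanov and R.~Ortega, \emph{On global asymptotic stability of $\dot x=-\phi(t)\phi^{\top}(t)x$ with $\phi$ not persistently exciting}, Systems Control Lett. 109 (2017).

\bibitem{CG86} H.-F.~Chen and L.~Guo, \emph{The limit of stochastic gradient algorithm for identifying systems excited not persistently}, Kexue Tongbao 31 (1986).

\bibitem{CG91} H.-F.~Chen and L.~Guo, \emph{Identification and Stochastic Adaptive Control}, Birkh\"auser, Boston, 1991.

\bibitem{CMP} Y.~Chitour, P.~Mason and D.~Prandi, \emph{Worst exponential decay rate for degenerate gradient flows subject to persistent excitation}, SIAM J. Control Optim. 59 (2021).

\bibitem{GRC} G.~C.~Goodwin, P.~J.~Ramadge and P.~E.~Caines, \emph{Discrete time stochastic adaptive control}, SIAM J. Control Optim. 19 (1981), 829--853.

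\bibitem{Guo} L.~Guo, \emph{Time-Varying Stochastic Systems: Stability, Estimation and Control} (in Chinese), Jilin Science and Technology Press, 1993.

\bibitem{LW} T.~L.~Lai and C.~Z.~Wei, \emph{Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems}, Ann. Statist. 10 (1982), 154--166.

\bibitem{LR} E.~H.~Lieb and M.~B.~Ruskai, \emph{Some operator inequalities of the Schwarz type}, Advances in Math. 12 (1974), 269--273.

\bibitem{MM} M.~Malisoff and F.~Mazenc, \emph{Constructions of Strict Lyapunov Functions}, Springer, London, 2009.

\bibitem{YZ} S.~Yao and L.~Zhang, \emph{On the fundamental limit of the stochastic gradient identification algorithm under non-persistent excitation}, arXiv preprint, 2025.

\end{thebibliography}

\end{document}
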